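# Fronts or acceleration: a sharp criterion and exact invasion laws for reaction–dispersion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=Lu+f(u)$, where $L$ generates a real Lévy process. For monostable reactions with an Allee effect of any strength, we prove that travelling fronts exist if and only if the integrated tail of the Lévy measure is dominated, after rescaling, by the backward solution of $u'=f(u)$. Otherwise solutions accelerate, and we give their rate. If $f$ is asymptotically convex and doubling at $0$, we determine the exact first-order asymptotics of the invasion times. The Lévy measure need not have a density or a regular tail. For example, every level set of a front-like solution of $u_t+(-\partial_{xx})^{1/2}u=u^2(1-u)$ is asymptotic to $t^2/2\pi$. We also settle the existence of bistable and ignition fronts for every Lévy generator.

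## 1. Introduction

### 1.1 Setting

Let $Z$ be a real Lévy process with Lévy measure $\mu$. The semigroup $P_t\varphi(x)=\mathbb E\varphi(x-Z_t)$ has generator
$$L\varphi=d_2\varphi''+d_1\varphi'+\int\big[\varphi(\cdot-z)-\varphi+z\varphi'1_{|z|<1}\big]\mu(dz),\qquad d_2\ge0 .$$
Let $f$ be Lipschitz on $[0,1]$ with $f(0)=f(1)=0$, extended by zero. We consider bounded mild solutions of
$$u_t=Lu+f(u).\tag{1}$$
A *front* with speed $c$ is a solution $\phi(x-ct)$ with $\phi$ nonincreasing, $\phi(-\infty)=1$ and $\phi(+\infty)=0$.

Throughout, $u$ is the solution with a nonincreasing datum $u_0\not\equiv0$ that takes values in $[0,1]$ and vanishes for large $x$. For $\lambda\in(0,1)$ put
$$X_\lambda(t)=\sup\{x:u(t,x)>\lambda\}.$$
By comparison, our estimates extend to both ends of the level sets for nonmonotone data of this kind with $\liminf_{-\infty}u_0>0$.

Define the tails and their integrals by
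$$m(x)=\mu([x\vee1,\infty)),\quad m^-(x)=\mu((-\infty,-(x\vee1)]),\quad A(x)=\int_0^xm,\quad A^-(x)=\int_0^xm^- .$$
For monostable reactions we use the following hypotheses.

* **(T)** $A^-\le C(1+A)$ on $[0,\infty)$.
* **(F)** $f>0$ on $(0,1)$, and $f(u)/u\le C_0f(v)/v$ for $0<u\le v\le\frac12$.
* **(F♯)** $f>0$ on $(0,1)$, and $f\sim g$ at $0$, where $g$ is convex near $0$ and $g(2u)=O(g(u))$.

Hypothesis (T) holds for every symmetric $\mu$, and whenever the left tail has a first moment. Hypothesis (F♯) implies (F). It covers $f'(0)>0$, $f\sim ru|\log u|^{-a}$ with $a>0$, and $f\sim ru^\beta$ with $\beta>1$. Hypothesis (F) also allows infinitely flat reactions.

### 1.2 Previous results

Bouin and Coville [BC] treat symmetric, atomless $\mu$. They construct unbalanced bistable fronts, and ignition fronts under a first moment condition. They obtain monostable fronts *assuming* that a travelling supersolution exists, as [CDM] did for convolution kernels. They describe the case of nonsymmetric unbounded measures as largely open. Earlier bistable and ignition results include [Ch, Co, Y2, MRS, GH].

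Whether monostable fronts exist, and how fast solutions spread when they do not, has been decided one family at a time.

* **$f'(0)>0$.** Fronts exist exactly when the kernel has an exponential moment [CDM, Y1]. Acceleration rates are known for kernels with regular tails [G, CR, BGHP, FT]. For power tails, positions are known up to constant factors; see [H] and its references.
* **$f\asymp u^\beta$, with kernel $\asymp|z|^{-1-\alpha}$.** Fronts exist exactly when $\alpha\ge\beta/(\beta-1)$ [GH, AC]. Otherwise $X_\lambda(t)\asymp t^{\beta/(\alpha(\beta-1))}$ [CGZ, ZZ, BCL].
* **$f\sim ru|\log u|^{-a}$.** For kernels $\asymp e^{-|z|^\nu}$, fronts exist exactly when $\nu(a+1)\ge1$, and otherwise $X_\lambda\asymp t^{1/(\nu(a+1))}$. For power tails, $\log X_\lambda$ is known to first order [BCZ].

To my knowledge, no general criterion or general rate was known. For $f\sim ru^\beta$, convergence of the rescaled positions was not known even for the fractional Laplacian.

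### 1.3 New results

Let $\Phi$ solve
$$\Phi'=-f(\Phi),\qquad\Phi(0)=\tfrac12 .$$
Define
$$c(T)=\inf\Big\{c>0:\int_h^Tm(cs)\,ds\le\Phi(h)\ \text{ for all }h\in[0,T]\Big\},\qquad \ell(T)=Tc(T).$$
The function $c(T)$ is finite and nondecreasing.

**Theorem 1 (criterion and rate).** *Assume (T) and (F). Equation (1) has a front if and only if there is $c>0$ such that*
$$\int_x^\infty m(y)\,dy\le c\,\Phi(x/c)\qquad\text{for all }x\ge0.\tag{$*$}$$
*If $(*)$ holds, the front speeds form a half-line $[c^*,\infty)$, and $X_\lambda(t)=O(t)$. If $(*)$ fails, then $X_\lambda(t)/t\to\infty$. In that case, with $C=24C_0$,*
$$\ell(t/C)\le X_\lambda(t)\le\ell(Ct)\qquad\text{for every }\lambda\in(0,1)\text{ and all large }t .$$

Note that $(*)$ fails exactly when $c(T)\to\infty$. Here are some instances of the criterion.

| $f$ near $0$ | fronts exist if and only if |
|---|---|
| $\asymp u\lvert\log u\rvert^{-a}$, $a\ge0$ | $m(x)=O(\exp(-\varepsilon x^{1/(a+1)}))$ for some $\varepsilon>0$ |
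| $\asymp u^\beta$, $\beta>1$ | $m(x)=O(x^{-\beta/(\beta-1)})$ |
| $\asymp e^{-1/u}$ | $\int_x^\infty m=O(1/\log x)$ |

The exact law comes from a reduced model in which only the invaded region emits jumps. For a nondecreasing $Y:[0,\infty)\to[0,\infty]$, let $v^Y(\cdot,x)$ solve the ordinary differential equation
$$v'=f(v)+m(x-Y(t)),\qquad v(0)=0 .\tag{2}$$
Call $Y$ a *barrier* if $v^Y(t,x)\le\frac12$ whenever $x>Y(t)$. Let $\mathcal X$ be the pointwise infimum of all barriers. It depends only on $f$ and $m$.

**Theorem 2 (exact law).** *Assume (T) and (F♯), and suppose that $(*)$ fails. For all $\lambda,\varepsilon\in(0,1)$ and all large $t$,*
$$\mathcal X((1-\varepsilon)t)\le X_\lambda(t)\le\mathcal X((1+\varepsilon)t).$$

**Corollary 3.** *Assume (T) and (F♯).*

*(a) Let $f(u)\sim ru^\beta$ and $m(x)\sim kx^{-\alpha}$, with $\beta>1$ and $r,k,\alpha>0$. Put $p=1/(\beta-1)$ and suppose $\gamma:=(p+1)/\alpha>1$. Let $\Lambda_*$ be the supremum of those $\Lambda$ for which the solution of*
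$$V'=V^\beta+\Lambda(1-s^\gamma)^{-\alpha},\qquad V(0)=0,\tag{3}$$
*is finite on $[0,1)$. Then $0<\Lambda_*<\infty$ and, for every $\lambda$,*
$$X_\lambda(t)\sim(kr^p/\Lambda_*)^{1/\alpha}\,t^\gamma .$$
*For $L=-(-\partial_{xx})^{1/2}$ and $f=u^2(1-u)$ this reads $X_\lambda(t)\sim t^2/2\pi$.*

*(b) Suppose that $f(u)/u$ is slowly varying at $0$ and that $(*)$ fails. Put*
$$\tau_0(z)=\int_0^{1/2}\frac{du}{f(u)+m(z)},\qquad\tau_*(x)=\inf\Big\{\sum_i\tau_0(z_i):z_i>0,\ \sum_iz_i\ge x\Big\}.$$
*Then $\tau_*(X_\lambda(t))\sim t$. For instance, if $f\sim ru|\log u|^{-a}$ and $-\log m(x)\sim x^\nu$ with $0<\nu(a+1)<1$, then $X_\lambda(t)\sim(r(a+1)t)^{1/(\nu(a+1))}$.*

Part (b) includes the Fisher–KPP equation with an arbitrarily irregular heavy tail.

For the last result, let $f\in C^1[0,1]$ with $f(\theta)=0$, $f>0$ on $(\theta,1)$ and $f'(1)<0$, where $0<\theta<1$. Call $f$ *bistable* if $f<0$ on $(0,\theta)$ and $f'(0)<0<f'(\theta)$. Call it *ignition* if $f=0$ on $[0,\theta]$.

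**Theorem 4.** *Let $L$ be any Lévy generator; (T) is not assumed.*

*(a) If $f$ is bistable, a front exists.*

*(b) If $f$ is ignition, a front exists if and only if*
$$\int_{[1,\infty)}\frac{z}{1+A^-(z)}\,\mu(dz)<\infty.\tag{4}$$

*In both cases the speed is unique.*

This answers the existence question of [BC] for these two types. For symmetric $\mu$, (4) is their first moment condition, which is therefore necessary. In this generality, profiles may be discontinuous.

### 1.4 Method

Three observations drive the proofs.

1. After convolution with the logistic density, bounded jumps, diffusion and the nonlinear commutator cost only a constant drift (Lemma 5).
2. If arrival times are subadditive, a jump in space is dominated by a shift in time. Supersolutions can then be built from one scalar equation at each point (Proposition 10).
3. Log-convexity of the backward flow of the reaction replaces every regularity assumption on the kernel (Lemma 7).

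Comparing accelerating solutions with the reaction ODE is an established idea [G, CR, BGHP]. An ODE forced by the kernel also determines the waves of the congestion model in [BM]. We use Weinberger's monotone recursion [W], the counter-propagation idea of [Y2, FZ], and a comparison of speeds in the spirit of [Ch].

## 2. Tools

Fix $q>\operatorname{Lip}f$. A *supersolution* is a bounded Borel function satisfying $w_t\ge Lw+f(w)$, in time-integrated form, for every $x$. We use this notion only when $L$ is compound Poisson or $w$ has bounded $x$-derivatives of all orders. The comparison principle holds because Duhamel's formula for $e^{qt}w$ preserves order. In particular, solutions with nonincreasing data are nonincreasing in $x$.

Let $\Theta(x)=1/(1+e^x)$ and $\rho=-\Theta'=\Theta(1-\Theta)$. For nonincreasing $w$ with values in $[0,2]$ and $D>0$,
$$\rho*w(x+D)\le w(x)+2\Theta(D).\tag{5}$$

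**Lemma 5 (smoothing).** *Let $L_1,L_2$ have Lévy measures satisfying $\mu_1=\mu_2$ on $[R,\infty)$ and $\mu_1\le\mu_2$ on $(-\infty,-R]$, for some $R\ge1$. There is $C$ such that, for every bounded nonincreasing $w$, the function $W=\rho*w$ satisfies*
$$(L_2-L_1)W\le C|W'|,\qquad|f(W)-\rho*f(w)|\le2\operatorname{Lip}f\,|W'|.\tag{6}$$
*Consequently, if $w(t,x)$ is a solution for $L_1$ that is nonincreasing in $x$, then $(\rho*w(t,\cdot))(x-C't)$ is a supersolution for $L_2$, where $C'=C+2\operatorname{Lip}f$.*

*Proof.* Let $\pi=-dw$. Then $W=w(+\infty)+\Theta*\pi$ and $|W'|=\rho*\pi$. Since $|\rho'|\le\rho$, we have $|W''(x+z)|\le e^{|z|}|W'(x)|$. By Taylor's formula, the local parts and the jumps smaller than $R$ contribute at most $C|W'|$. The extra negative jumps of $L_2$ contribute a nonpositive term.

For the second inequality,
$$|f(W)-\rho*f(w)|(x)\le\operatorname{Lip}f\iint\rho(y)\rho(y')|w(x-y)-w(x-y')|\,dy\,dy' .$$
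The double integral equals $2(\Theta(1-\Theta))*\pi(x)=2|W'(x)|$. The last assertion follows from $\partial_t(\rho*w)=L_1(\rho*w)+\rho*f(w)$. ∎

**Lemma 6 (lifting).** *Let $f>0$ on $(0,1)$, $0<\delta\le\lambda<1$ and $s_0>\int_\delta^\lambda du/f$. There is $b_0$ with the following property. If $U\ge0$ is a solution or supersolution, nonincreasing in $x$, and $U(t,x)\ge\delta$, then $U(t+s,x-bs)\ge\lambda$ for all $s\ge s_0$ and $b\ge b_0$.*

*Proof.* At $(s,y)$, the solutions with data $\delta1_{(-\infty,0]}$ and $\delta$ differ by at most $e^{s\operatorname{Lip}f}\,\mathbb P(Z_s<y)$. This tends to $0$ as $y\to-\infty$, uniformly for $s\le2s_0$. The claim follows for $s\in[s_0,2s_0]$, and then for all $s\ge s_0$ by iteration. ∎

**Lemma 7 (convolution).** *Let $\Psi>0$ be nonincreasing and log-convex on $[0,\infty)$, with $\Psi=\delta$ on $(-\infty,0]$. Let $n\ge0$ satisfy $N(h):=\int_h^\infty n\le B\Psi(h)$ for $h\ge0$. Then, for $0<\kappa<1$ and $\sigma\ge0$,*
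$$\int_0^\infty\Psi(\kappa(\sigma-h))\,n(h)\,dh\le\frac{2B\delta}{1-\kappa}\Psi(\kappa\sigma).$$

*Proof.* The range $h>\kappa\sigma$ contributes at most $\delta N(\kappa\sigma)\le B\delta\Psi(\kappa\sigma)$.

Write $\Psi=\delta e^{-\omega}$, with $\omega$ concave on $[0,\infty)$ and $\omega(0)=0$. For $h\le\kappa\sigma$,
$$\omega(\kappa\sigma)-\omega(\kappa\sigma-\kappa h)\le\omega(h)-\omega(h-\kappa h)\le\kappa\omega(h).$$
Also $e^{\omega}\le B\delta/N$. So this range contributes at most
$$\Psi(\kappa\sigma)\int_{\{N>0\}}n\,(B\delta/N)^\kappa=\Psi(\kappa\sigma)\frac{(B\delta)^\kappa N(0)^{1-\kappa}}{1-\kappa}\le\frac{B\delta}{1-\kappa}\Psi(\kappa\sigma).\qquad∎$$

**Fronts as fixed points.** Let $\mathbf e$ be an independent exponential time of rate $q$, and let $\Gamma(u)=u+f(u)/q$, an increasing function. By the resolvent formula, $\phi(x-ct)$ solves (1) if and only if
$$\phi=Q_c\phi,\qquad Q_c\phi(x):=\mathbb E\,\Gamma(\phi(x-Z_{\mathbf e}+c\mathbf e)).$$
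The profile of a travelling supersolution satisfies $W\ge Q_cW$. The limits at $\pm\infty$ of a bounded monotone fixed point are zeros of $f$. We say that $\phi$ is *normalised at $\lambda$* if $\phi\ge\lambda$ on $x<0$ and $\phi\le\lambda$ on $x>0$.

**Compactness.** Let $\phi_j:\mathbb R\to[0,1]$ be nonincreasing, with $\phi_j-\mathbb E\,\Gamma_j(\phi_j(\cdot-\xi_j))\to0$ uniformly. Suppose $\Gamma_j\to\Gamma$ uniformly and $\xi_j\to\xi$ in law. By Helly's theorem, a subsequence converges a.e. to a nonincreasing right-continuous $\phi$. The identity $\phi=\mathbb E\,\Gamma(\phi(\cdot-\xi))$ holds in distributions, hence everywhere by right-continuity. Normalisations pass to the limit.

## 3. The reduced model

In Sections 3–8 we assume (T) and (F).

The function $v^Y$ increases with $Y$. If $x>\mathcal X(t)$, then $x>Y(t)$ for some barrier $Y$, so $v^{\mathcal X}(t,x)\le\frac12$. Thus $\mathcal X$ is itself a barrier. If $\mathcal X(t_0)<\infty$, then $\mathcal X(t_0+\cdot)-\mathcal X(t_0)$ is also a barrier, because $v^{\mathcal X}(t_0,\cdot)\ge0$. Hence
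$$\mathcal X(t_0+t)\ge\mathcal X(t_0)+\mathcal X(t).\tag{7}$$
Therefore $\mathcal T(x)=\inf\{t\ge0:\mathcal X(t)\ge x\}$ is nondecreasing and subadditive on $\mathbb R$, and vanishes for $x\le0$. Since $v'\ge f(v)$ in (2),
$$v^{\mathcal X}(t,x)\le\Phi(\mathcal T(x)-t)\qquad\text{for }0\le t\le\mathcal T(x).\tag{8}$$

**Lemma 8.** *For all $t\ge0$ and $T>0$, $\mathcal X(t)\ge c(T)(t-T)$.*

*Proof.* Let $0<c<c(T)$. There is $h\in(0,T)$ with $\int_h^Tm(cs)\,ds>\Phi(h)$. The inequality $\mathcal X(t)\ge c(t-T)$ holds for $t\le T$.

Suppose it holds on $[0,t_0-h]$, where $t_0\ge T$, and put $x=c(t_0-T)$. For $s\in[h,T]$, the source in (2) at time $t_0-s$ is at least $m(cs)$. Thus $v^{\mathcal X}(t_0-h,x)>\Phi(h)$, and so $v^{\mathcal X}(t_0,x)>\frac12$. Hence $\mathcal X(t_0)\ge x$. Induction in steps of length $h$ completes the proof. ∎

In particular, if $(*)$ fails, then $\mathcal X(t)/t\to\infty$ and $\mathcal T$ is finite.

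## 4. The lower bound

Put $\underline f(u)=\min_{[u\wedge1/2,\,1/2]}f$, which is nondecreasing and Lipschitz. Let $K_0=\limsup_{u\to0}f(u)/\underline f(u)$. Then $1\le K_0\le C_0$, and $K_0=1$ under (F♯).

**Proposition 9.** *If $(*)$ fails and $K>K_0$, then $X_\lambda(t)\ge\mathcal X(t/K)$ for all large $t$. In particular, $\mathcal X$ is finite.*

*Proof.* Choose $0<\varepsilon<(1-\lambda)/2$ so small that $K':=K(1-2\varepsilon)^2\ge1$ and $K'\underline f\ge f$ on $[0,\varepsilon^2]$. Let $S$ be the compound Poisson process with jump measure $\mu1_{|z|\ge1}$, and let $J$ be its generator.

By Lemma 5, $(\rho*u(t,\cdot))(x-C't)$ is a supersolution for $J$. By Lemma 6, it has a translate $U$, by a fixed time $t_*$ and a fixed distance, such that $U(t,-bt)\ge1-\varepsilon$ for all $t\ge0$ and $b\ge b_0\ge1$.

Let $T\ge1$ and $b\ge b_0$ satisfy
$$A^-(bKT)\le\varepsilon b.\tag{9}$$
Put
$$V(t,x)=U(t,x-bt),\qquad Y(t)=\sup\{x:V(s,x)\ge1-\varepsilon\text{ for all }s\ge t\}.$$
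The function $Y$ is nonnegative and nondecreasing. It is finite because $u(t,+\infty)=0$, and the supremum is attained.

*Step 1. If $t\le KT$ and $V(t,x)\le\varepsilon^2$, then*
$$V(t,x)\ge(1-2\varepsilon)^2\int_0^t\big[\underline f(V(s,x))+m(x-Y(s))\big]ds.\tag{10}$$

The function $\bar U=\min(U,\varepsilon)$ satisfies
$$\bar U_t-J\bar U\ge\Sigma:=1_{U<\varepsilon}\Big[f(U)+\int_{z\ge1}(U(t,\cdot-z)-\varepsilon)_+\,\mu(dz)\Big].$$
With $y_s=x-bt-S_s$, Duhamel's formula gives $V(t,x)\ge\int_0^t\mathbb E\,\Sigma(t-s,y_s)\,ds$.

Since $\mathbb EU(t-s,y_s)\le V(t,x)\le\varepsilon^2$, we have $\mathbb P(U(t-s,y_s)\ge\varepsilon)\le\varepsilon$. Let $S^-_s$ be the total length of the negative jumps up to time $s$. Then
$$\mathbb P(S_s<-bs)\le\frac{\mathbb E\min(S_s^-,bs)}{bs}\le\frac{A^-(bs)}b\le\varepsilon .$$
Outside these two events, $y_s\le x-b(t-s)$, and monotonicity gives
$$\Sigma(t-s,y_s)\ge\underline f(V(t-s,x))+(1-2\varepsilon)\,m(x-Y(t-s)).$$
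This proves (10).

*Step 2. Construction of a barrier.* Choose $H>1$ so large that $\delta:=\Phi(H)\le\varepsilon^2$ and
$$K(H-1)>H+\int_{1/2}^{1-\varepsilon}\frac{du}f=\int_\delta^{1-\varepsilon}\frac{du}f .$$
Choose $D$ with $\int_0^Hm(Ds)\,ds\le\underline f(\delta)$. Increase $b_0$ so that Lemma 6 applies to $J$, with levels $\delta,1-\varepsilon$ and $s_0=K(H-1)$. These choices do not depend on $T$ or $b$.

Let $Y^*(t)=Y(Kt)+Dt$ for $t\le T$, and $Y^*=\infty$ afterwards. We claim that $Y^*$ is a barrier. If not, there are $t_0\le T$ and $x>Y^*(t_0)$ such that $v=v^{Y^*}(\cdot,x)$ satisfies $v(t_0)>\frac12$. Let $t_1<t_0$ be such that $v(t_1)=\delta$.

At time $t\le t_0$ the source is at most $m(D(t_0-t))$. Integrating $v'/f(v)$ between the levels $\delta$ and $\frac12$ gives
$$H\le t_0-t_1+\frac1{\underline f(\delta)}\int_0^{t_0-t_1}m(Ds)\,ds .$$
Hence $t_0-t_1\ge H-1$.

Put $x'=x-Dt_0>Y(Kt_0)$ and $\tilde v(t)=V(Kt,x')$. The source of $v$ is also at most $m(x'-Y(Kt))$. If $t\le t_1$ and $\tilde v(t)<v(t)$, then (10) applies and gives
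$$v(t)-\tilde v(t)\le K'\int_0^t\big[\underline f(v)-\underline f(\tilde v)\big]\le C\int_0^t(v-\tilde v)_+ .$$
By Gronwall's lemma, $\tilde v(t_1)\ge\delta$. Lemma 6 then gives $V(s,x')\ge1-\varepsilon$ for all $s\ge Kt_0$. This contradicts $x'>Y(Kt_0)$ and proves the claim.

Therefore $\mathcal X(T)\le Y(KT)+DT$. Returning to $u$ by (5), we obtain
$$X_\lambda(KT+t_*)\ge\mathcal X(T)-C_1bT,\tag{11}$$
with $C_1$ independent of $T$ and $b$.

*Step 3. The loss in (11) is negligible.* Fix $\eta>0$. Put $b=\eta\,c(\eta T)$ and $c=2c(\eta T)$; both tend to infinity with $T$. For fixed $h$ and large $T$,
$$\frac{A(c\eta T)}c=\int_0^{\eta T}m(cs)\,ds\le\int_0^hm(cs)\,ds+\Phi(h).$$
Letting $T\to\infty$ and then $h\to\infty$ shows that $A(c\eta T)=o(c)$. By concavity, $A(bKT)\le KA(c\eta T)=o(b)$. So (T) gives (9) for large $T$.

Given $\varepsilon'\in(0,1)$, take $\eta=\varepsilon'/(1+C_1)$. Lemma 8 gives $\mathcal X(\varepsilon'T)\ge C_1bT$. By (7) and (11),
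$$X_\lambda(KT+t_*)\ge\mathcal X((1-\varepsilon')T)$$
for large $T$. Since $K>K_0$ and $\varepsilon'$ are arbitrary, the proposition follows. ∎

## 5. Supersolutions from subadditive arrival times

Let $R\ge1$ and $\mu_R=\mu1_{[R,\infty)}$, and let $J_R$ be the corresponding compound Poisson generator. A *schedule* is a nondecreasing function $\tau:\mathbb R\to\mathbb R$ with $\tau(0)=0$ and
$$\tau(x+z)\le\tau(x)+\tau(z)\qquad(x\in\mathbb R,\ z>0).$$
Given a schedule, define
$$n(h)=\mu_R\{z:\tau(z)>h\},\qquad N(h)=\int_h^\infty n,\qquad j_x(t)=\mu_R\{z:\tau(x-z)\le t\}.$$
Subadditivity gives, for $z>0$,
$$j_{x-z}(t)\le j_x(t+\tau(z)),\qquad\text{and}\qquad\int_{-\infty}^tj_x\le N(\tau(x)-t)\quad\text{if }t<\tau(x).\tag{12}$$

Let $0<\delta<1<M\le2$. Let $G\ge f$ be continuous and nondecreasing on $[0,\delta]$. For Borel $y:\mathbb R\to[0,\delta]$ set
$$\mathcal I_xy(t)=\int_{-\infty}^t\big(G(y)+Mj_x\big)+\int_0^\infty y(t+h)\,n(h)\,dh .$$

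**Proposition 10.** *Let $K>0$. Suppose that for every $x$ there is $\bar y_x:\mathbb R\to[0,\delta]$, equal to $\delta$ on $[\tau(x),\infty)$, such that $\mathcal I_x\bar y_x\le K\bar y_x$ on $(-\infty,\tau(x))$. Then for every $\varepsilon>0$ there is $C=C(L,f,u_0,R,M,\varepsilon)$ such that*
$$u(t,x+C(1+t))\le\bar y_x(Kt)+\varepsilon\qquad\text{whenever }0\le Kt<\tau(x).\tag{13}$$
*If moreover $\tau(x)=x/c$ and $\bar y_0(-\infty)=0$, then (1) has a travelling supersolution whose profile $W$ is nonincreasing, with $W(-\infty)=M$ and $W(+\infty)=0$.*

*Proof.* Start from $y_x^0=\delta1_{[\tau(x),\infty)}$. Define $y_x^{i+1}=K^{-1}\mathcal I_xy^i_x$ on $(-\infty,\tau(x))$, and $y_x^{i+1}=\delta$ elsewhere. The iterates increase to a limit $y_x\le\bar y_x$, which is jointly Borel in $(t,x)$.

By induction on $i$, the iterates, and hence the limit, satisfy
$$y_{x-z}(t)\le y_x(t+\tau(z))\qquad(z>0).\tag{14}$$
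Indeed, if $t+\tau(z)\ge\tau(x)$, the right side is $\delta$. Otherwise $t<\tau(x-z)$, so both sides are given by the integral formula, and (12) applies.

For $t<\tau(x)$ we have $Ky_x=\mathcal I_xy_x$. The last term of $\mathcal I_xy_x$ equals $\int\mu_R(dz)\int_t^{t+\tau(z)}y_x$. Thus $y_x$ is Lipschitz on this range, and almost everywhere there
$$Ky_x'(t)=G(y_x(t))+Mj_x(t)+\int\big[y_x(t+\tau(z))-y_x(t)\big]\mu_R(dz).\tag{15}$$

Put $\bar w(t,x)=y_x(Kt)$ if $Kt<\tau(x)$, and $\bar w(t,x)=M$ otherwise. By (14),
$$\bar w(t,x-z)\le M1_{\tau(x-z)\le Kt}+y_x(Kt+\tau(z)).$$
Together with (15), this gives $\bar w_t\ge J_R\bar w+f(\bar w)$ for $Kt<\tau(x)$. At $Kt=\tau(x)$ the function $\bar w$ jumps upwards. Afterwards $J_R\bar w\le0$ and $f(\bar w)=0$. So $\bar w$ is a supersolution for $J_R$.

It follows that $\bar w$ dominates the solution $w$ for $J_R$ with datum $M1_{(-\infty,0]}$. Since $M>1$, we have $u_0\le M\Theta(\cdot-D_1)$ for some $D_1$. Lemma 5 and comparison give
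$$u(t,x)\le(\rho*w(t,\cdot))(x-C't-D_1).$$
Now (5) yields (13).

If $\tau(x)=x/c$, then $y_x(t)=y_0(t-x/c)$, and all the iterates are nondecreasing in $t$. So $\bar w=\phi(x-Kct)$, with $\phi$ nonincreasing from $M$ to $0$. By (6), $W=\rho*\phi$ satisfies $LW+(Kc+C')W'+f(W)\le0$. ∎

## 6. Proof of Theorem 1

On $[0,\frac12]$ let $G(u)=u\sup_{0<v\le u}f(v)/v$, so that $f\le G\le C_0f$. Let
$$\Psi'=-G(\Psi)/C_0\ \text{ on }[0,\infty),\qquad\Psi=\tfrac12\ \text{ on }(-\infty,0].$$
Then $\Psi\ge\Phi$ on $[0,\infty)$ and $\Psi(\infty)=0$. Also $\Psi$ is log-convex there, because $G(u)/u$ is nondecreasing.

Take $R=1$, $M=2$ and $\delta=\frac12$. We use two schedules:

* $\tau(x)=\min(x_+/c,T)$, for any $T<\infty$ and $c>c(T)$;
* $\tau(x)=x/c$, if $(*)$ holds with the constant $c$.

In both cases $N\le\Phi\le\Psi$. Put $\bar y_x(t)=\Psi((\tau(x)-t)/2)$. The equation for $\Psi$, inequality (12) and Lemma 7 bound the three terms of $\mathcal I_x\bar y_x$ by $2C_0\bar y_x$, $2\bar y_x$ and $2\bar y_x$ respectively. Thus Proposition 10 applies with $K=2C_0+4\le6C_0$.

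Use the first schedule with $T=2Kt$ and $x=cT$, and let $c\downarrow c(T)$. Since $\bar y_x(Kt)=\Psi(T/4)\to0$, inequality (13) gives
$$X_\lambda(t)\le\ell(2Kt)+C(1+t)\qquad\text{for large }t.\tag{16}$$

*Suppose $(*)$ fails.* Then $\ell(T)/T\to\infty$. Since $\ell(2T)\ge2\ell(T)$, (16) gives $X_\lambda(t)\le\ell(4Kt)$ for large $t$. Proposition 9 and Lemma 8 give
$$X_\lambda(t)\ge\mathcal X\big(t/(2C_0)\big)\ge\ell\big(t/(4C_0)\big).$$
In particular $X_\lambda(t)/t\to\infty$. The datum $\frac121_{(-\infty,0]}$ lies below a translate of any front, so no front exists.

*Suppose $(*)$ holds.* Then (16) and Lemma 6 give $X_\lambda(t)=O(t)$. The second schedule provides a speed $c_1$ and a nonincreasing $W\ge Q_{c_1}W$ with limits $2$ and $0$. For $0<\varepsilon<\frac12$ iterate
$$a_0=0,\qquad a_{i+1}=\max(\varepsilon W,Q_{c_1}a_i).$$
The iterates increase to a nonincreasing function $\phi_\varepsilon\le\min(W,1)$ with
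$$0\le\phi_\varepsilon-Q_{c_1}\phi_\varepsilon\le2\varepsilon .$$
The limit $l=\phi_\varepsilon(-\infty)$ is positive and satisfies $f(l)\le0$, so $l=1$. Normalise $\phi_\varepsilon$ at $\frac12$ and let $\varepsilon\to0$. By compactness we obtain a fixed point of $Q_{c_1}$ normalised at $\frac12$. This is a front.

A front $\phi$ with speed $c$ satisfies $\phi\ge Q_{c'}\phi$ for $c'>c$. The same iteration therefore gives a front with every speed $c'>c$. The set of speeds is bounded below by Lemma 6, and it is closed by compactness. ∎

## 7. Proof of Theorem 2

The lower bound is Proposition 9 with $K_0=1$. For the upper bound, extend $g$ from a neighbourhood of $0$ to a convex increasing Lipschitz function on $[0,\infty)$ with $g(0)=0$. Fix $\kappa\in(\frac12,1)$. We apply Proposition 10 with
$$\tau=\mathcal T,\qquad M=1/\kappa,\qquad G=g/\kappa,\qquad K=\kappa^{-5}.$$
We choose first $\delta$ small and then $R$ large.

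*Step 1. A bound on $N$.* If $\mathcal T(z)>h$, then by (8)
$$(1-\kappa)h\,m(z)\le v^{\mathcal X}((1-\kappa)h,z)\le\Phi(\kappa h).$$
The set of such $z$ is a half-line, so
$$n(h)\le\min\Big(m(R),\frac{\Phi(\kappa h)}{(1-\kappa)h}\Big).\tag{17}$$
For large $t$, the doubling condition gives
$$t\ge\int_{\Phi(t)}^{2\Phi(t)}\frac{du}f\ge\frac{\Phi(t)}{Cf(\Phi(t))},\qquad\text{that is,}\qquad\frac{\Phi(t)}t\le-C\Phi'(t).$$
Integrating (17), we get $N(h)\le B\Phi(\kappa h)$ for $h\ge h_0$, with $B$ and $h_0$ independent of $R$. By dominated convergence, $N(0)\to0$ as $R\to\infty$.

Choose $\delta<\min(\lambda,\frac12)$ so small that
$$\kappa g\le f\le g/\kappa\ \text{ on }[0,\delta],\qquad\frac{2B\delta}{(1-\kappa)^2}\le\kappa^{-5}-\kappa^{-4}.$$
Now let $\Psi$ solve $\Psi'=-\kappa^2g(\Psi)$ on $[0,\infty)$, with $\Psi=\delta$ on $(-\infty,0]$. It is log-convex on $[0,\infty)$. Since
$$\int_{\Psi(h)}^{1/2}\frac{du}f\sim\kappa^2h,\qquad\int_{\Phi(\kappa h)}^{1/2}\frac{du}f=\kappa h,\tag{18}$$
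we have $\Phi(\kappa h)\le\Psi(h)$ for large $h$. For the remaining $h$ we use $N(0)\to0$. Thus $N\le B\Psi$ on $[0,\infty)$ once $R$ is large.

*Step 2. A slowed version of (2) stays below $\delta$.* Fix $x$. We have $j_x=0$ for $t<0$. For almost every $t>0$,
$$j_x(t)\le\min\big(m(R),\,m(x-\mathcal X(t))\big).$$
Let $v_1=0$ for $t\le0$, and $v_1'=\kappa^2(g(v_1)+j_x)$ for $t>0$.

Suppose that $v_1$ first reaches $\delta$ at a time $t_2\le\mathcal T(x)$. Before $t_2$ we have $v_1'\le\kappa f(v_1)+j_x$. Hence $v_1(t)\le v^{\mathcal X}(t,x)\le\Phi(t_2-t)$ on $[0,t_2]$.

Fix $H$ with $\Phi((1-\kappa)H)<\delta$. Then $v_1(t_2-H)\le\Phi(H)$, also when $t_2<H$. Gronwall's lemma gives
$$\delta=v_1(t_2)\le\Phi((1-\kappa)H)+m(R)He^{H\operatorname{Lip}f}.$$
This is false for large $R$, uniformly in $x$. So $v_1\le\delta$ up to time $\mathcal T(x)$. Since $v_1'\ge\kappa^2g(v_1)$, it follows that
$$v_1(t)\le\Psi(\sigma)\qquad\text{for }\sigma:=\mathcal T(x)-t\ge0 .$$

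*Step 3. The scalar supersolution.* Put $\psi(t)=\Psi(\kappa\sigma)$. Define
$$\bar y_x=\kappa v_1+(1-\kappa)\psi\quad\text{for }\sigma>0,\qquad\bar y_x=\delta\quad\text{for }\sigma\le0 .$$
Then $(1-\kappa)\psi\le\bar y_x\le\psi$. For $\sigma>0$ we have $\int_{-\infty}^tg(\psi)=\kappa^{-3}\psi(t)$. By convexity of $g$,
$$\int_{-\infty}^t\big(G(\bar y_x)+Mj_x\big)\le\frac1\kappa\int_{-\infty}^t\big(g(v_1)+j_x+(1-\kappa)g(\psi)\big)=\kappa^{-3}v_1+(1-\kappa)\kappa^{-4}\psi=\kappa^{-4}\bar y_x .$$
By Lemma 7,
$$\int_0^\infty\bar y_x(t+h)\,n(h)\,dh\le\frac{2B\delta}{1-\kappa}\psi(t)\le(\kappa^{-5}-\kappa^{-4})\,\bar y_x(t).$$
So Proposition 10 applies.

If $t>0$ and $x>\mathcal X(\kappa^{-6}t)$, then $\mathcal T(x)>Kt$. Since $\delta<\lambda$, (13) gives, for large $t$,
$$X_\lambda(t)\le\mathcal X(\kappa^{-6}t)+C(1+t)\le\mathcal X(\kappa^{-7}t).$$
The last step uses (7) and $\mathcal X(t)/t\to\infty$. As $\kappa<1$ is arbitrary, the theorem follows. ∎

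## 8. Proof of Corollary 3

### Part (a)

Here $\Phi(t)\sim(p/(rt))^p$ and $\alpha<p+1$, so $(*)$ fails. Let $V_\Lambda$ solve (3), and put $\bar V(s)=(p/(1-s))^p$, which solves $\bar V'=\bar V^\beta$. Comparison gives two facts:

1. If $V_\Lambda$ is finite on $[0,1)$, then $V_\Lambda\le\bar V$.
2. If $0<\kappa<1$, then $V_{\kappa\Lambda}\le\kappa V_\Lambda$.

Since $V_\Lambda(s)\ge\Lambda s$, the first fact gives $\Lambda_*<\infty$. For small $\Lambda$, the function $\bar V/2$ is a supersolution of (3), so $\Lambda_*>0$. By Theorem 2, it remains to prove $\mathcal X(t)\sim a_*t^\gamma$, where $a_*=(kr^p/\Lambda_*)^{1/\alpha}$.

For $x=aT^\gamma$, rescale (2) by $V^T(s)=(rT)^pv^Y(sT,x)$. As $T\to\infty$, the rescaled reaction converges to $V^\beta$ locally uniformly. The rescaled source is $r^pT^{\alpha\gamma}m(aT^\gamma-Y(sT))$.

*Lower bound.* Suppose $a_-:=\liminf\mathcal X(t)/t^\gamma<a_*$. For $a>a_-$ close enough to $a_-$, the solution of
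$$V'=V^\beta+kr^p(a-a_-s^\gamma)^{-\alpha},\qquad V(0)=0,$$
satisfies $\bar V(s_1)<V(s_1)<\infty$ for some $s_1<1$. If $a_->0$, this follows by continuity from the case $a=a_-$, in which the solution blows up before time $1$. If $a_-=0$, it holds because the source is large.

Take $Y=\mathcal X$, and let $T\to\infty$ along a sequence with $\mathcal X(T)<aT^\gamma$. By (8), $\limsup V^T(s_1)\le\bar V(s_1)$. On the other hand, $\mathcal X(sT)/T^\gamma\ge a_-s^\gamma-o(1)$ uniformly for $s\in[0,1]$. Hence $\liminf V^T(s_1)\ge V(s_1)$, a contradiction.

*Upper bound.* Let $a>a_*$ and $\Lambda=kr^pa^{-\alpha}<\Lambda_*$. By the two facts, $V_\Lambda\le\kappa^2\bar V$ for some $\kappa<1$. Take $Y(t)=at^\gamma$ and $v=v^Y(\cdot,aT^\gamma)$. We show that $v(T)<\frac12$ for large $T$.

Put $\sigma=T-t$ and $\bar v=\kappa(p/(r\sigma))^p$. There are $c_1,H>0$ such that
$$\bar v_t-f(\bar v)\ge c_1\sigma^{-p-1}\quad\text{for }\sigma\ge H,\qquad\bar v|_{\sigma=H}<\Phi(H).$$
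The source satisfies
$$m(aT^\gamma-at^\gamma)\le C(T^{\gamma-1}\sigma)^{-\alpha}=C\sigma^{-p-1}(\sigma/T)^{\alpha(\gamma-1)} .$$
So $\bar v$ is a supersolution on $[s_1T,T-H]$, for a fixed $s_1$ close to $1$. Since $V^T(s_1)\to V_\Lambda(s_1)<\kappa\bar V(s_1)$, we have $v\le\bar v$ on that interval for large $T$. The integral of the source over $[T-H,T]$ tends to $0$. Hence $v(T)<\frac12$ for all $T\ge T_0$, say.

It follows that $a(t+T_0)^\gamma$ is a barrier. Thus $\limsup\mathcal X(t)/t^\gamma\le a$.

*The example.* Here $k=1/\pi$, $\alpha=p=r=1$ and $\beta=\gamma=2$. One checks that $V_2(s)=2s/(1-s^2)$. Since $V_2/\bar V\to1$ as $s\to1$, the two facts exclude every $\Lambda>2$. So $\Lambda_*=2$.

### Part (b)

Since $(*)$ fails, $m>0$ everywhere. Thus $\tau_*$, which vanishes for $x\le0$, is a schedule. The source in (2) at the point $z$ is at least $m(z)$, so $\mathcal T\le\tau_0$. By subadditivity, $\mathcal T\le\tau_*$.

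For $\kappa<1$ and large $t$, we have $X_\lambda(t)\ge\mathcal X(\kappa t)>\mathcal X(\kappa^2t)$. Hence $\tau_*(X_\lambda(t))\ge\kappa^2t$.

For the converse, use the parameters of Section 7 with $\tau=\tau_*$. If $\tau_*(z)>h$, the solution of $v'=f(v)+m(z)$ with $v(0)=0$ is below $\frac12$ at time $h$. So (17), and with it all of Step 1, remains valid.

By Karamata's theorem, $\int_u^{1/2}ds/f(s)$ is slowly varying at $0$. Then (18) implies $\Phi(\kappa h)=o(\Psi(h))$. Hence, for any $B'>0$, we have $N\le B'\Psi$ once $R$ is large. By (12) and Lemma 7, for small $B'$,
$$\mathcal I_x\psi\le\Big(\kappa^{-4}+2B'+\frac{2B'\delta}{1-\kappa}\Big)\psi\le\kappa^{-5}\psi .$$
Proposition 10 with $\bar y_x=\psi$ gives $\tau_*(X_\lambda(t)-C(1+t))\le\kappa^{-5}t$ for a suitable $C$.

By subadditivity, $\tau_*(x)/x$ has a limit as $x\to\infty$. This limit is $0$, because $X_\lambda(t)/t\to\infty$. Therefore $\tau_*(X_\lambda(t))\le\kappa^{-5}t+o(t)$, which proves the claim.

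In the example, direct integration gives $\tau_0(z)\sim\tau_1(z):=z^{\nu(a+1)}/(r(a+1))$. For $\kappa<1$ and small $\varepsilon>0$, the concave function $\min(\kappa\tau_1(z),\varepsilon z)$ is subadditive and lies below $\tau_0$. So it lies below $\tau_*$, and $\tau_*\sim\tau_1$. ∎

## 9. Proof of Theorem 4

We use two published results.

* **Yagisita [Y2].** If $\pi$ is a Borel probability measure and $f$ is bistable, then $u_t=\pi*u-u+f(u)$ has a front.
* **Kesten–Erickson** ([E]; see [D, Ch. 4] for Lévy processes). The quantity $z_*=\limsup_{t\to\infty}Z_t/t$ is almost surely constant. It equals $\mathbb EZ_1$ if $\mathbb E|Z_1|<\infty$, and is $\pm\infty$ otherwise. Moreover, $z_*<+\infty$ if and only if (4) holds.

If $Z$ is a pure drift, then (4) holds and a step function is a front. We exclude this case from the existence proofs.

**A scaling argument.** Let $(c_j,\phi_j)$ be fronts for processes $Z^j\to Z$ in law and uniformly Lipschitz reactions $f_j\to f$. Suppose $c_j\to\pm\infty$, and normalise $\phi_j$ at a level $\lambda$. By compactness, a subsequence of $\phi_j(|c_j|\,\cdot)$ converges to a nonincreasing solution of $\phi=\mathbb E\,\Gamma(\phi(\cdot\pm\mathbf e))$. Equivalently,
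$$\phi\in C^1,\qquad\pm\phi'+f(\phi)=0,\qquad\phi(0)=\lambda.\tag{19}$$
Choosing $\lambda$ with $f(\lambda)>0$ excludes $c_j\to-\infty$. If $f$ is bistable, choosing $f(\lambda)<0$ excludes $c_j\to+\infty$.

**Part (a).** After a change of time, Yagisita's theorem gives fronts $(c_j,\phi_j)$ for the generators $j(P_{1/j}-I)$. Their processes converge to $Z$ in law. By the scaling argument we may assume $c_j\to c\in\mathbb R$.

Normalising at $(1+\theta)/2$ and at $\theta/2$, we obtain two fixed points $\phi^+$ and $\phi^-$ of $Q_c$. Suppose neither is a front. Then $\phi^+$ connects $1$ to $\theta$, and $\phi^-$ connects $\theta$ to $0$.

Put $\xi_t=Z_t-ct$ and $\psi=\phi^+-\theta$. Let $\zeta=f(\theta+\psi)/\psi$, with $\zeta=f'(\theta)$ where $\psi=0$. The Feynman–Kac formula gives
$$\psi(x)=\mathbb E\Big[\psi(x-\xi_t)\exp\int_0^t\zeta(x-\xi_s)\,ds\Big].$$
If $\psi>0$ everywhere, restrict the expectation to $\{\xi_t\ge0\}$, divide by $\psi(x)$ and let $x\to\infty$. This gives $\mathbb P(\xi_t\ge0)\le e^{-f'(\theta)t}$. If $\psi$ vanishes somewhere, then $\xi_t$ has a deterministic upper bound independent of $t$, which forces $\xi_t\le0$ almost surely. Thus
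$$\mathbb P(\xi_t\ge0)\to0\quad\text{or}\quad\xi\le0\text{ almost surely}.$$
The same argument applied to $\theta-\phi^-$ gives
$$\mathbb P(\xi_t\le0)\to0\quad\text{or}\quad\xi\ge0\text{ almost surely}.$$
These alternatives are compatible only if $\xi\equiv0$, which was excluded. So a front exists.

**Part (b), necessity.** Let $\phi$ be a nonconstant nonincreasing fixed point of $Q_c$, with values in $[0,1]$. Since $f\ge0$, the process $\phi(x-Z_t+ct)$ is a supermartingale. If $\sup_t(Z_t-ct)=\infty$ almost surely, optional stopping gives $\phi(x)\ge\phi(-\infty)$ for all $x$, which is false.

Hence $z_*\le c$. Equality would make $Z_t-ct$ a nontrivial centred Lévy process, and such a process is almost surely unbounded above. We conclude that
$$z_*<c.\tag{20}$$
In particular, (4) is necessary.

**Part (b), sufficiency.** Assume $z_*<\infty$. By (a), the bistable reactions
$$f_j=f+j^{-1}u(1-u)(u-\theta)$$
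have fronts $(c_j,\phi_j)$. Normalise them at $\theta$. Then $\Gamma_j(\phi_j(y))\le\phi_j(y)$ for $y>0$, and $\Gamma_j(\phi_j(y))\le1$ for all $y$.

Suppose $c_j\ge c'>z_*$. Iterate the fixed point equation along the walk $x-Z_t+c_jt$, sampled at Poisson times, until it enters $(-\infty,0]$. The walk tends to $+\infty$, where $\phi_j$ tends to $0$. Therefore
$$\phi_j(x)\le\mathbb P\big(\sup_t(Z_t-c't)\ge x\big)\qquad(x>0),\tag{21}$$
and the right side tends to $0$ as $x\to\infty$.

If $c_j\to+\infty$ along a subsequence, the limit in (19) would equal $\theta$ at $0$ and, by (21), vanish on $x>0$. This contradicts its continuity. The scaling argument also bounds $c_j$ from below, so we may assume $c_j\to c\in\mathbb R$.

Normalising instead at $(1+\theta)/2$ gives a nonconstant fixed point of $Q_c$, so $c>z_*$ by (20). Hence (21) holds for large $j$ with a fixed $c'\in(z_*,c)$. The limit $\phi$ normalised at $\theta$ therefore satisfies $\phi(+\infty)=0$ and $\phi(-\infty)\in\{\theta,1\}$.

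If $\phi(-\infty)=\theta$, then $f(\phi)=0$. So $\phi(x)=\mathbb E\phi(x-Z_t+ct)\to0$ as $t\to\infty$, a contradiction. Thus $\phi$ is a front.

**Uniqueness of the speed.** Let $(c_1,\phi_1)$ and $(c_2,\phi_2)$ be fronts, and put $W=\varepsilon^{-1}\rho(\cdot/\varepsilon)*\phi_2$. Then $W'<0$ everywhere. The second inequality in (6), rescaled, gives
$$LW+(c_2+2\varepsilon\operatorname{Lip}f)W'+f(W)\le0 .$$
The function $f$ is nonincreasing near $0$ and near $1$. Hence $f(W+\delta)-f(W)\le\varepsilon|W'|$ for small $\delta>0$. So $W+\delta$ is a travelling supersolution with speed $c_2+\varepsilon(1+2\operatorname{Lip}f)$.

It dominates a translate of $\phi_1$, so $c_1$ is at most this speed. Letting $\varepsilon\to0$ gives $c_1\le c_2$. By symmetry, $c_1=c_2$. ∎
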